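# Exact bounds on the breaking and restoration of particle-hole symmetry in the dirty boson problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weichman and Mukhopadhyay proposed that random site energies destabilize the particle-hole symmetric (random rod) critical point of disordered bosons, and that the symmetry returns in statistical form at the Bose glass–superfluid transition. Above one dimension both proposals rest on an uncontrolled expansion, and the second has recently been disputed. We study them directly in the Josephson junction array, in any dimension $d$ and at any coupling. For offset charges whose density modulo one is bounded below, we prove that the charge gap of a sample of $V$ sites is at most of order $V^{-1/2}$, so that the gap exponent obeys $z\ge d/2$. It follows that the particle and hole gaps become statistically interchangeable, jointly with all equal-time phase correlations, once the chemical potential is sampled over any window much wider than $V^{-1/2}$. At a sharply fixed chemical potential, and for smooth disorder, their asymmetry is bounded uniformly in $V$ by its microscopic strength, and it decays at least as fast as $L^{d/2-z}$. At the random rod point we confine the crossover exponent to $2z_0-d\le\phi_g/\nu_0\le z_0$. With published values of $z_0$, it is positive in $d=2$ and $3$. Finally, a Ward identity shows that the mechanism of restoration cannot be the one found in the double epsilon expansion.

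## I. INTRODUCTION

Bosons in a random medium lose their superfluidity at zero temperature through a transition to the Bose glass [1]. This transition is thought to occur in adsorbed helium, granular superconductors and doped quantum magnets. Above one dimension it has no controlled theory, and even the symmetry of its critical point is unsettled.

Weichman and Mukhopadhyay [2,3] distinguished exact, statistical and absent particle-hole symmetry, and made two proposals. The first is that random site energies are relevant at the exactly symmetric random rod critical point, with crossover exponent $\phi_g>0$. The second is that generic asymmetry is irrelevant at the resulting transition, so that statistical symmetry is restored. For $d>1$ they supported both with an expansion in the dimension $\epsilon_\tau$ of time, extrapolated to $\epsilon_\tau=1$. They also argued that the usual derivation [1] of $z=d$ leaves the dynamical exponent unconstrained [2,4].

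Later work includes a strong disorder treatment of random offset charges in $d=1$ [5], and simulations of the symmetric [6,7] and generic [8] transitions. A large-$N$ study [9] used charge conservation to assign site disorder the eigenvalue $2z-d$, although at a random fixed point such eigenvalues are in general independent exponents [2,10]. Most recently, Rabahi, Balog and Rançon [11] showed that the expansion behind the second proposal is not self-consistent. Their nonperturbative flows have asymmetric fixed points instead, which violate the bound $\nu\ge2/d$ [12] in $d=3$.

Here we obtain exact inequalities that bear on both proposals, working with the lattice Hamiltonian throughout.

### A. Particle-hole asymmetry of a finite sample

The Josephson array on a graph of $V$ sites is

$$
H=\sum_i\Big(\frac U2 n_i^2-v_in_i\Big)-\sum_{\langle ij\rangle}J_{ij}\cos(\phi_i-\phi_j),\tag{1.1}
$$

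with integer $n_i$ and $[\phi_i,n_j]=i\delta_{ij}$. The local potentials $v_i$ include the chemical potential $\mu$. The couplings $J_{ij}\ge0$ may be random, independently of the $v_i$. We require only $\sum_jJ_{ij}\le K$, and set

$$
\gamma=1+\sqrt{K/U}.
$$

The offset charges $a_i=v_i/U$ are independent, and $p(a)$ is their density modulo one. No symmetry of $p$ is assumed. For a cube, $V=L^d$.

As $\mu$ varies, the ground state charge $N=\sum_in_i$ passes through a sequence of plateaus. Let $\Delta_+$ and $\Delta_-$ be the energies needed to add and to remove a particle, and define

$$
g=\min(\Delta_+,\Delta_-),\qquad w=\Delta_++\Delta_-,\qquad \theta=\Delta_-/w .\tag{1.2}
$$

Thus $g$ is the charge gap, $w$ is the plateau width, and $\theta$ is the position of $\mu$ within the plateau. For one site, $\theta=a+\frac12$ modulo one, so $\theta$ plays the role of the offset charge of the whole sample.

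Particle-hole conjugation, $v\to-v$, takes $\theta$ to $1-\theta$. Exact symmetry gives $\theta=\frac12$ in every sample, while statistical symmetry makes $\theta$ and $1-\theta$ equally likely.

Let $X$ denote any collection of data unchanged by three operations: moving $\mu$ within the plateau, $v_i\to v_i+U$, and $v\to-v$. It includes $w$. It may also include all equal-time phase correlations, the helicity modulus, and the excitation spectrum at fixed $N$. We define

$$
\mathcal A=\sup_{0\le F\le1}\Big|\,[F(\theta,X)]_{\rm av}-\int_0^1du\,[F(u,X)]_{\rm av}\Big| .\tag{1.3}
$$

This is the total variation distance from an ensemble in which $\theta$ is uniform and independent of $X$. That ensemble is symmetric. Hence the distribution of $(\Delta_+,\Delta_-,X)$ differs from its particle-hole conjugate by at most $2\mathcal A$.

### B. Results

In (i) and (ii) we assume $p\ge p_0>0$. This covers Gaussian disorder of any width, and box disorder of full width at least $U$. The bounds hold for every graph, every $\mu$ and every set of couplings, and therefore at the critical point.

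**(i) The gap.**

$$
\Big[\exp\Big(\frac{p_0Vg^2}{\gamma U^2}\Big)\Big]_{\rm av}\le2,\qquad [g^2]_{\rm av}\le\frac{\gamma U^2}{2p_0V}.\tag{1.4}
$$

If $[g^2]_{\rm av}^{1/2}\sim L^{-z}$, then $z\ge d/2$.

**(ii) Restoration.** If $\mu$ is drawn uniformly from any interval of width $W$, then

$$
\mathcal A\le\frac UW\sqrt{\frac{2\gamma}{p_0V}} .\tag{1.5}
$$

If instead $\mu$ is fixed, and $p$ is absolutely continuous on the circle with $I=\int_0^1 (p')^2/p<\infty$, then

$$
\mathcal A\le\frac1U\sqrt{VI\,[g^2]_{\rm av}}\le\sqrt{\frac{\gamma I}{2p_0}} .\tag{1.6}
$$

**(iii) Crossover.** Consider a connected symmetric array, $v=0$, with gap $\Delta_0$. Add independent site energies of mean zero and variance $\sigma^2$. To first order in $v$, $2\theta-1$ has variance $\sigma^2R$, where for every bond configuration

$$
\frac1{V\Delta_0^2}\le R\le\frac2{U\Delta_0}.\tag{1.7}
$$

These inequalities are proved without scaling assumptions. Scaling enters only when they are translated into exponents.

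The restoration we prove concerns the data $(\Delta_+,\Delta_-,X)$. We do not prove that all time-dependent correlations become symmetric, or that the generic and statistically symmetric transitions share a universality class.

### C. Outline

Section II bounds the sensitivity of the addition spectrum to the site energies, which is the main technical step. Section III deduces (i). Section IV proves (ii) and applies it to the critical point. Section V proves (iii), and Sec. VI compares the results with the epsilon expansion. The appendix contains the world-line argument used in Sec. II.

## II. THE ADDITION SPECTRUM

We take the graph to be connected. Diluted arrays follow by letting couplings tend to zero, since the energies are continuous in the $J_{ij}$ and our bounds on them are uniform.

In the charge basis the hopping elements are negative and connect all configurations with the same $N$. Each sector therefore has a unique, strictly positive ground state $\psi_N$, whose energy $E_N$ is analytic in $v$. These states are smooth functions of the phases, so all moments of the $n_i$ are finite.

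With $b_i=e^{i\phi_i}$, define the addition energy, the profile of the added charge, and the residue:

$$
\begin{aligned}
h_N&=E_N-E_{N-1},\\
q_i&=\langle n_i\rangle_N-\langle n_i\rangle_{N-1}=-\partial h_N/\partial v_i,\\
m_i&=\langle\psi_N|b_i|\psi_{N-1}\rangle>0,\qquad Z_N=\sum_im_i^2 .
\end{aligned}\tag{2.1}
$$

Although $\sum_iq_i=1$, we cannot assume that the $q_i$ are positive, since adding a particle to an interacting system may push charge away from some sites. We need a bound on $\sum_i|q_i|$.

### A. World-line inequalities

Let $P_{ik}$ project onto $n_i=k$, and put $m_i(k)=\langle\psi_N|b_iP_{ik}|\psi_{N-1}\rangle\ge0$, so that $\sum_km_i(k)=m_i$. In the appendix we prove that, for arbitrary $v$,

$$
h_{N+1}\ge h_N,\tag{2.2}
$$

$$
|q_i|\le\sum_{k,l}\big(1+|k-l|\big)\,m_i(k)\,m_i(l).\tag{2.3}
$$

By (2.2), the overall ground state has the charge $N$ for which $h_N\le0\le h_{N+1}$. Thus $\Delta_+=h_{N+1}$, $\Delta_-=-h_N$, and $g=\min_{N'}|h_{N'}|$.

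### B. Charge profile and residue

Regard $m_i(k)/m_i$ as a probability distribution for $k$, with mean $\bar k$ and variance $D_i$. We use the commutators

$$
\begin{aligned}
[H,b_i]&=b_i\big(Un_i+\tfrac U2-v_i\big),\\
[H,b_in_i]&=b_i\big(Un_i+\tfrac U2-v_i\big)n_i+\tfrac12\sum_jJ_{ij}\big(b_i^2b_j^\dagger-b_j\big).
\end{aligned}\tag{2.4}
$$

Take matrix elements between $\psi_N$ and $\psi_{N-1}$. The first line gives $h_N=U\bar k+\frac U2-v_i$. Substituting this in the second gives

$$
Um_iD_i=\tfrac12\sum_jJ_{ij}\Big(m_j-\langle\psi_N|b_i^2b_j^\dagger|\psi_{N-1}\rangle\Big)\le\tfrac12\sum_jJ_{ij}m_j ,\tag{2.5}
$$

where the discarded matrix element is positive.

For independent $k$ and $l$, the mean of $|k-l|$ is at most $\sqrt{2D_i}$. Equation (2.3) then becomes

$$
|q_i|\le m_i^2+m_i\Big(\frac{m_i}U\sum_jJ_{ij}m_j\Big)^{1/2}.
$$

Sum over $i$, and use the Schwarz inequality with $\sum_{ij}m_iJ_{ij}m_j\le KZ_N$. The result is

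$$
\sum_i|q_i|\le\gamma Z_N .\tag{2.6}
$$

### C. Residue and plateau width

The residue is controlled by the standard double commutator sum rule (compare Ref. [13]). For $B=\sum_if_ib_i$ with real $f_i$, one has $[B^\dagger,[H,B]]=U\sum_if_i^2$. Since $B$ commutes with $B^\dagger$, taking the expectation in $\psi_N$ gives, for any real $t$,

$$
\langle B^\dagger(H-E_N-t)B\rangle_N+\langle B(H-E_N+t)B^\dagger\rangle_N=U\sum_if_i^2 .\tag{2.7}
$$

For $h_N\le t\le h_{N+1}$ both terms are nonnegative.

Set $t=h_N$, keep only the intermediate state $\psi_{N+1}$ in the first term, and choose $f_i=\langle\psi_{N+1}|b_i|\psi_N\rangle$. This gives $wZ_{N+1}\le U$, where $w=h_{N+1}-h_N$. Setting $t=h_{N+1}$ gives $wZ_N\le U$ in the same way.

By (2.6), both edges of the plateau therefore obey

$$
\sum_i\Big|\frac{\partial\Delta_\pm}{\partial v_i}\Big|\le\frac{\gamma U}{w}.\tag{2.8}
$$

The gap $g$ is locally Lipschitz in $v$, and $2g\le w$. In terms of the offset charges we obtain, almost everywhere,

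$$
\sum_i\Big|\frac{\partial g^2}{\partial a_i}\Big|\le\gamma U^2 .\tag{2.9}
$$

The right side does not depend on the number of sites.

## III. THE CHARGE GAP AT ARBITRARY COUPLING

We now combine (2.9) with the fact that any one site can close the gap. The idea of sweeping a single site energy is borrowed from Wegner's bounds on the density of states [14].

Raising $a_i$ by one and shifting $n_i$ by one changes $H$ only by a constant. Writing $e_i$ for the unit vector at site $i$, this means

$$
h_N(a+e_i)=h_{N-1}(a).\tag{3.1}
$$

So $g$ is periodic in each $a_i$. Moreover, if $h_N<0<h_{N+1}$ at $a$, then $h_{N+1}<0$ at $a+e_i$. Hence $g$ vanishes somewhere in every period of $a_i$, whatever the other offsets may be.

Let $f=\Phi(g^2)$, with $\Phi$ smooth and nonnegative and $\Phi(0)=0$. Around the circle of values of $a_i$, $f$ must rise from zero to its maximum and return. Therefore

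$$
\int_0^1 f\,p\,da_i\le\max_{a_i}f\le\frac12\int_0^1\Big|\frac{\partial f}{\partial a_i}\Big|da_i\le\frac1{2p_0}\int_0^1\Big|\frac{\partial f}{\partial a_i}\Big|\,p\,da_i .\tag{3.2}
$$

Average over the remaining disorder, sum over the $V$ sites, and apply (2.9):

$$
V\,[\Phi(g^2)]_{\rm av}\le\frac{\gamma U^2}{2p_0}\,\big[\,|\Phi'(g^2)|\,\big]_{\rm av}.\tag{3.3}
$$

The choice $\Phi(x)=x$ gives the second inequality in (1.4).

For the first, take $\Phi(x)=e^{\lambda x}-1$ with $\lambda=p_0V/\gamma U^2$. The average $Y=[e^{\lambda g^2}]_{\rm av}$ is finite, because $g$ is continuous and periodic. Equation (3.3) reads $Y-1\le Y/2$, so $Y\le2$. This proves (i).

We do not expect the power $V^{-1/2}$ to be optimal, since a finite compressibility suggests $g\sim1/V$. It is, however, exactly the scale on which the sample mean of the site energies fluctuates, and this is the comparison needed next.

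## IV. RESTORATION OF STATISTICAL PARTICLE-HOLE SYMMETRY

### A. Asymmetry as a total derivative

Given $F$ as in (1.3), put $\bar F(X)=\int_0^1F(u,X)\,du$ and

$$
G=w\int_0^\theta\big(F(u,X)-\bar F(X)\big)\,du .\tag{4.1}
$$

The integral equals $(1-\theta)\int_0^\theta F-\theta\int_\theta^1F$. Since $0\le F\le1$,

$$
|G|\le w\,\theta(1-\theta)\le g .\tag{4.2}
$$

Now vary $\mu$ in a fixed sample. Within a plateau, $w$ and $X$ are constant and $d\theta/d\mu=1/w$. At the edges of each plateau $G$ vanishes, so $G$ is continuous across them. A bounded interval contains finitely many edges, because $E_N$ grows quadratically. Consequently

$$
\int_{\mu_1}^{\mu_2}\big(F-\bar F\big)\,d\mu=G(\mu_2)-G(\mu_1).\tag{4.3}
$$

### B. Chemical potential with finite resolution

Divide (4.3) by $W=\mu_2-\mu_1$ and average over the disorder. By (4.2),

$$
\mathcal A\le\frac{[g(\mu_1)]_{\rm av}+[g(\mu_2)]_{\rm av}}W .\tag{4.4}
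$$

A shift of $\mu$ leaves $p_0$ unchanged, so (1.4) applies at both ends and gives (1.5).

In particular, $\mathcal A\to0$ for every sequence of windows with $W\sqrt V\to\infty$. The windows may shrink to any point of the phase diagram.

### C. Fixed chemical potential

At fixed $\mu$ we transfer the derivative to the disorder distribution, as in the argument of Chayes et al. [12]. The function $G$ is bounded and periodic in the offsets, and a change of $\mu$ translates their joint density.

Average (4.3), divide by $\mu_2-\mu_1$, and let this difference tend to zero. Since $p'$ is integrable, the limit exists, and

$$
[F-\bar F]_{\rm av}=-[G\,S]_{\rm av},\qquad S=\frac1U\sum_i\frac{p'(a_i)}{p(a_i)} .\tag{4.5}
$$

The terms in $S$ are independent with mean zero, so $[S^2]_{\rm av}=VI/U^2$. The Schwarz inequality and (4.2) give the first bound in (1.6), which does not require $p_0>0$. Inserting (1.4) gives the second. This completes the proof of (ii).

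The uniform distribution $p=1$ is statistically symmetric at every $\mu$. Perturb it to $p=1+\eta\,p_1$, with $p_1$ any smooth function of mean zero. Then $I=O(\eta^2)$, and $\mathcal A=O(\eta)$ *uniformly in the system size and at every coupling*. A relevant perturbation would instead produce a response $\eta L^y$ with $y>0$.

For example, Gaussian offsets of standard deviation $s$ give, to leading order at large $s$, the bound $2\pi\sqrt\gamma\,e^{-2\pi^2s^2}$ for every $\mu$ and $L$.

### D. The critical point

At the transition let $[g^2]_{\rm av}^{1/2}\sim L^{-z}$, and let the critical window in $\mu$ have width of order $L^{-1/\nu}$. Result (i) and Ref. [12] give

$$
z\ge\frac d2\ge\frac1\nu .\tag{4.6}
$$

There are three possibilities.

1. If $z>d/2$, then (1.6) gives $\mathcal A=O(L^{d/2-z})$, and the symmetry is restored at fixed $\mu$.
2. If $\nu>2/d$, choose $L^{-d/2}\ll W\ll L^{-1/\nu}$. Then (1.5) gives restoration after averaging over a vanishing fraction of the critical window.
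3. Only $z=d/2=1/\nu$ remains. In this doubly marginal case the second bound in (1.6) still prevents a weak asymmetry from growing.

Published estimates, $1.4\lesssim z\lesssim2$ in $d=2$ and $z\simeq3$ in $d=3$ [8], all fall in the first case.

Our $z$ describes the lowest charged excitation of the sample. If localized levels lie below the critical modes, as the picture of Ref. [4] allows, those levels determine $g$ and $\theta$. The bounds remain true, but $z\ge d/2$ would not then constrain the critical modes separately.

## V. CROSSOVER FROM THE RANDOM ROD CRITICAL POINT

At $v=0$ one has $E_N=E_{-N}$. By (2.2) the sector $N=0$ contains a ground state, and $\Delta_\pm=\Delta_0=E_1-E_0$. Symmetry gives $\langle n_i\rangle_0=0$, so the profile of the added particle is $q_i=\langle n_i\rangle_1$. We claim that

$$
\frac1V\le\sum_iq_i^2\le\frac{2\Delta_0}U .\tag{5.1}
$$

The left inequality follows from $\sum_iq_i=1$.

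For the right one we use the diamagnetic inequality [15], $|(-i\partial_{\phi_i}-a_i)\psi|\ge\big|\partial_{\phi_i}|\psi|\big|$. It implies, for every $v$,

$$
H(v)+\sum_i\frac{v_i^2}{2U}\ge E_0(v=0).\tag{5.2}
$$

Take the expectation of (5.2) in the state $\psi_1$ of the symmetric array, and choose $v_i=Uq_i$. This yields $\Delta_0\ge\frac U2\sum_iq_i^2$, as claimed. In particular $\Delta_0>0$.

First-order perturbation theory now gives $\Delta_\pm=\Delta_0\mp\sum_iq_iv_i+O(v^2)$, and hence

$$
2\theta-1=\frac1{\Delta_0}\sum_iq_iv_i+O(v^2),\qquad R=\frac1{\Delta_0^2}\sum_iq_i^2 .\tag{5.3}
$$

Equations (5.1) and (5.3) prove (iii). Both bounds become equalities for a rigid array, $J_{ij}\to\infty$.

The quantity $2\theta-1$ is dimensionless and vanishes under exact symmetry, so a shift of the critical coupling does not contribute to it. Finite-size scaling at the random rod point therefore identifies $R\sim L^{\phi_g/\nu_0}$ and $\Delta_0\sim L^{-z_0}$. It follows that

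$$
2z_0-d\le\frac{\phi_g}{\nu_0}\le z_0 .\tag{5.4}
$$

More precisely, if $\sum_iq_i^2\sim L^{-D_2}$, then $\phi_g/\nu_0=2z_0-D_2$ with $z_0\le D_2\le d$. The estimate $2z_0-d$ [2,9] is thus a lower bound, attained only if the added charge has the full participation dimension.

The lower bound is not an artifact of linear response. For Gaussian site energies $I\le U^2/\sigma^2$, so (1.6) gives $\mathcal A\le(V[g^2]_{\rm av})^{1/2}/\sigma$. When $\sigma\gg L^{d/2-z_0}$, a sample cannot retain both the random rod gap and the random rod value $\theta=\frac12$.

The simulations of Refs. [6,7] give:

| $d$ | $z_0$ | lower bound on $\phi_g/\nu_0$ | upper bound |
|---|---|---|---|
| 2 | 1.52(3) | 1.04(6) | 1.52(3) |
| 3 | 1.67(6) | 0.34(12) | 1.67(6) |

Given these values, site disorder is relevant in both dimensions. The one-loop extrapolation of Ref. [2] to $d=3$ gives $z_0=13/8$ and $\phi_g/\nu_0=21/4$. This has the correct sign but exceeds the upper bound.

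## VI. RELATION TO THE EPSILON EXPANSION

The argument in this section holds order by order in perturbation theory. None of the preceding results depends on it.

Let $T_\omega$ multiply the field in every replica by $e^{i\omega\tau}$. It replaces $\partial_\tau-g_0$ by $\partial_\tau-g_0+i\omega$, where $g_0$ is the uniform chemical potential of Ref. [2]. A momentum shell transformation $\mathcal R_b$ integrates over all frequencies and then rescales them by $b^z$. Therefore

$$
\mathcal R_bT_\omega=T_{b^z\omega}\mathcal R_b .\tag{6.1}
$$

Apply this to a fixed point action $S^*$ and differentiate at $\omega=0$. Either $S^*$ is invariant under $T_\omega$, or $\partial_\omega T_\omega S^*$ is an eigenperturbation with eigenvalue exactly $z$.

The statistically symmetric fixed point of Refs. [2,3] contains $|\partial_\tau\psi|^2$ and is not invariant. It therefore has a relevant particle-hole odd direction for every $\epsilon_\tau$.

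At one loop, in the notation of Ref. [2], the eigenvalue must be $z=1+\bar\Delta_r+\bar\Delta_g$. That work finds $1+\bar\Delta_r-\bar\Delta_g$, which changes sign at $\epsilon_\tau=\frac23$ for $\epsilon=0$. The difference comes from the vertex proportional to $g_0\Delta_g$, which couples $|\psi|^2$ in one replica to $\psi^*\partial_\tau\psi$ in another. With this vertex included, the self-energy depends on frequency and $g_0$ only through the combination $\partial_\tau-g_0$, as (6.1) requires. This objection is independent of the one raised in Ref. [11].

The same reasoning applies to an asymmetric fixed point at which the derivative exists and is nonzero. If that fixed point has only one relevant direction, then $z\nu=1$, and the Chayes bound forces $z\le d/2$.

For $z>d/2$, one should therefore look for a fixed point that is statistically invariant under frequency shifts. The lattice results show how this can come about. The offset charge of a large sample does not shrink toward the symmetric value. It spreads uniformly over its period, and the mean chemical potential drops out of its distribution.

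## APPENDIX: PATH SWITCHING

We prove (2.2) and (2.3). The method is the directed path switching of Lieb and Rivasseau [16]. Related arguments have been developed for the classical XY model [17] and for the spin-$\frac12$ quantum XY model [18].

### 1. Reduction to counting orientations

Expand $e^{-TH}$ in powers of the $J_{ij}$. Its matrix elements in the charge basis are convergent sums over piecewise constant histories $n(\tau)$. Each hop carries a factor $\frac12J_{ij}\,d\tau$, and the history has the further weight $\exp[-\int d\tau\sum_i(\frac U2n_i^2-v_in_i)]$.

For two histories $n,n'$ on $[-T,T]$, set $s=n+n'$ and $r=n-n'$. The two exponents add to

$$
-\int d\tau\sum_i\Big(\frac U4s_i^2-v_is_i\Big)-\frac U4\int d\tau\sum_ir_i^2 .\tag{A1}
$$

All comparisons below are made at a fixed history $s$, so the site energies drop out.

Each hop of $s$ belongs to one of the two copies, and $r$ accordingly makes the same hop or the opposite one. What remains is a finite sum over the orientations of these hops, with weight $\exp(-\frac U4\int\sum_ir_i^2)$ and prescribed boundary values of $r$.

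We represent this weight by a multigraph. Cut the time line of each site at its hops, and also at a marked point $o=(i,0)$. Keep each hop as a single edge. Replace a segment of duration $\ell$ by $M'$ links in series, each made of $M$ parallel edges. Here $M$ has the parity of $s$ on that segment, and $M'=\lfloor U\ell M/2\rfloor$.

The number of orientations carrying a net upward flow $r$ along the segment is

$$
\binom{M}{(M+r)/2}^{M'} .
$$

As $M\to\infty$, this equals $e^{-U\ell r^2/4}[1+o(1)]$ times a factor independent of $r$. Only finitely many values of $r$ occur at fixed $s$. It is therefore enough to prove the inequalities for numbers of orientations of the multigraph.

Call the number of outgoing minus incoming edges at a vertex its *outflow*. A history $r$ corresponds to zero outflow at interior vertices, with outflows $r_j(-T)$ and $-r_j(T)$ at the two ends of time line $j$.

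A *pairing* at a vertex of zero outflow matches incoming to outgoing edges. At degree $2k$ there are $k!$ pairings. At a vertex of degree $2k+1$ and outflow $\pm1$, one edge is left unpaired and there are $(k+1)!$ pairings. These numbers do not depend on the orientation. We may thus count orientations together with pairings, at the cost of a common factor.

Fix a site $x$, and write $A=(x,-T)$ and $A'=(x,T)$. Let $\alpha$ be a charge configuration of total charge $N-1$, and let $\alpha'=\alpha+e_x$ and $\alpha''=\alpha+2e_x$.

### 2. Convexity

Take $s(\pm T)=2\alpha'$. Compare orientations with outflows $(2,-2)$ at $(A,A')$ to those with outflows $(0,0)$.

Fix a pairing at every vertex other than $A$ and $A'$. This decomposes the edges into trails, each of which may be oriented in two ways. Suppose $2k$ trails join $A$ to $A'$; if their number is odd, neither class is possible. These trails can be oriented in $\binom{2k}{k+1}$ ways in the first class and $\binom{2k}{k}$ ways in the second. The other trails contribute equally to both, so the first class is no larger than the second.

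Letting $M\to\infty$ and summing over $s$ gives, with $Q=e^{-TH}$,

$$
\langle\alpha''|Q^2|\alpha''\rangle\,\langle\alpha|Q^2|\alpha\rangle\le\langle\alpha'|Q^2|\alpha'\rangle^2 .\tag{A2}
$$

The sector ground states are strictly positive, so $T\to\infty$ yields $E_{N+1}+E_{N-1}\ge2E_N$. This is (2.2).

### 3. The charge profile

Now let $n(\pm T)=\alpha'$ and $n'(\pm T)=\alpha$, so that the outflows at $(A,A')$ are $(1,-1)$. We must bound the sum over orientations of $r(o)$, the upward flow at $o$.

Introduce pairings at every vertex except $o$. Follow the trail that starts with the unpaired edge at $A$. It either ends with the unpaired edge at $A'$ without meeting $o$, or it reaches $o$, where we stop it.

In the first case, reverse every edge *not* on the trail. This preserves the pairing and all outflows, and it changes the sign of $r(o)$. The operation is an involution, so these terms cancel.

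In the second case, reverse the trail itself. The pairing determines the trail, so this map is injective. The new outflows at $(A,o,A')$ are $(-1,2,-1)$.

The new orientation describes a first copy running from $\alpha$ to $\alpha'$, in which $n_i$ jumps from some $k$ to $k+1$ at time zero. The second copy runs from $\alpha'$ to $\alpha$, and $n_i'$ jumps from some $l+1$ to $l$. The history $s$ is unchanged.

The new flows just below and just above $o$ are $k-l-1$ and $k-l+1$. The trail reached $o$ from only one side, so the original $r(o)$ equals one of these. Thus $|r(o)|\le1+|k-l|$.

Letting $M\to\infty$ and summing over $s$, we obtain

$$
\begin{aligned}
&\Big|\langle\alpha'|Qn_iQ|\alpha'\rangle\langle\alpha|Q^2|\alpha\rangle-\langle\alpha'|Q^2|\alpha'\rangle\langle\alpha|Qn_iQ|\alpha\rangle\Big|\\
&\qquad\le\sum_{k,l}\big(1+|k-l|\big)\,\langle\alpha'|Qb_iP_{ik}Q|\alpha\rangle\,\langle\alpha|QP_{il}b_i^\dagger Q|\alpha'\rangle .
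\end{aligned}\tag{A3}
$$

Divide by $e^{-2T(E_N+E_{N-1})}\psi_N(\alpha')^2\psi_{N-1}(\alpha)^2$ and let $T\to\infty$. The rescaled vectors $Q|\alpha\rangle$ and $Q|\alpha'\rangle$ converge to the sector ground states in the graph norm of $H$, which controls the factors of $n_i$. The left side tends to $|q_i|$, and the right side tends to the right side of (2.3).
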